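\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PoS}{\mathrm{PoS}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Forbidden Minors and the Price of Stability of Separable Cost Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harks, Huber and Surek characterized the undirected graphs in which a separable cost sharing protocol can always induce two players to build an optimal Steiner forest. We extend this result in two directions: to more players, and to the size of the loss when the optimum cannot be induced. For every number of players and every $\rho\ge1$, the graphs with price of stability (PoS) at most $\rho$ are characterized by finitely many forbidden rooted minors and can be recognized in polynomial time. For two players, the worst PoS is strictly larger than $15/14$ and at most $14/13$. This disproves the conjectured value $15/14$ and improves the upper bound $4/3$. For $n$ players in directed networks, we show that the PoS is $\Omega((\log n)^{2/3})$. This disproves the conjectured value $2$ and improves the lower bound $3/2$ of Chen, Roughgarden and Valiant.
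\end{abstract}

\section{Introduction}

A \emph{rooted graph} is a graph $G=(V,E)$ with $n$ terminal pairs $(s_1,t_1),\dots,(s_n,t_n)$. Parallel edges and coinciding terminals are allowed, and graphs are undirected unless stated otherwise. Together with edge costs $c\ge0$, it forms a \emph{network}. The Steiner forest problem asks for a cheapest edge set that connects every pair. We write $\OPT$ for its cost, $d(u,v)$ for the shortest path distance, and $d_i:=d(s_i,t_i)$.

\subsection{Network Cost Sharing Games}

In the model of Chen, Roughgarden and Valiant~\cite{CRV}, player $i$ selects a simple $s_i$-$t_i$ path $P_i$. The cost $c(P)$ of the profile $P=(P_1,\dots,P_n)$ is the cost of the union of these paths. A protocol, which may be tailored to the network, charges nonnegative shares $\xi_{i,e}(P)$ to the users of each edge $e$. It is called \emph{separable} if it has three properties.
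\begin{enumerate}[itemsep=0em]
\item \emph{Budget-balance}: the shares on a used edge $e$ add up to $c(e)$.
\item \emph{Stability}: the induced game has a pure Nash equilibrium (PNE).
\item \emph{Separability}: the shares on an edge are a function of its set of users.
\end{enumerate}
A profile is \emph{enforceable} if it is a PNE under some separable protocol. Let $Z$ be the least cost of an enforceable profile. The PoS of the network is $Z/\OPT$, with $0/0:=1$. For a rooted graph, $\PoS(G)$ is the supremum of this ratio over all $c$.

Following Harks, Huber and Surek~\cite{HHS}, we call $G$ \emph{efficient} if for every $c$ some optimal Steiner forest is enforceable, and \emph{strongly efficient} if for every $c$ all of them are. A rooted graph with a disconnected pair counts as strongly efficient with $\PoS(G)=1$.

\subsection{Our Results}

The main theorem of~\cite{HHS} states that, for $n=2$, both notions are equivalent to the absence of nine types of subgraphs, called Bad Configurations. That paper asks for a characterization with more players and for the complexity of recognition. It also conjectures that the worst PoS is $15/14$ for two players, below $2$ for $n$ players, and $2$ for $n$ players in directed networks. We prove the following.

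\begin{theorem}[Characterization]\label{thm:char}
For every $n$ and $\rho\ge1$ there is a finite set $\mathcal B(n,\rho)$ of rooted graphs such that a rooted graph $G$ with $n$ pairs has $\PoS(G)\le\rho$ if and only if it has no rooted minor in $\mathcal B(n,\rho)$. For fixed $n$ and $\rho$, this can be decided in polynomial time. Moreover,
\[
G\text{ is efficient}\iff G\text{ is strongly efficient}\iff \PoS(G)=1 .
\]
\end{theorem}

\begin{theorem}[Two players]\label{thm:two}
Every undirected two-player network has PoS at most $14/13$, and some undirected two-player network has PoS strictly larger than $15/14$.
\end{theorem}

\begin{theorem}[Directed networks]\label{thm:dir}
There are directed acyclic networks with $n$ players and PoS $\Omega((\log n)^{2/3})$.
\end{theorem}

So the first and the third conjecture of~\cite{HHS} are false. Table~\ref{tab} compares the bounds. We do not settle the second conjecture, and we do not determine the exact worst case in either row of the table. The sets $\mathcal B(n,\rho)$ come from an existence argument and are not explicit in general.

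\begin{table}[h]\centering
\begin{tabular}{lll}\toprule
worst PoS & previously & this paper\\\midrule
undirected, two players & in $[15/14,\ 4/3]$ & in $(15/14,\ 14/13]$\\
directed, $n$ players & between $3/2$ and $O(\log n)$ & $\Omega((\log n)^{2/3})$\\\bottomrule
\end{tabular}
\caption{Bounds for separable protocols. Note that $15/14\approx1.0714$ and $14/13\approx1.0769$.}\label{tab}
\end{table}

\subsection{Used Proof Techniques and Significance}

We describe enforceability by node potentials. This description survives edge contraction, so Theorem~\ref{thm:char} is a short application of the graph minor theory of Robertson and Seymour.

The other two theorems rest on one phenomenon. Suppose a player can bypass either of two parts of her path cheaply, but the two bypasses overlap and cannot be combined. Then she pays little, although leaving both parts is expensive. For two players we show that such overlaps, which we call \emph{dips}, are the only obstacle to enforcing an optimum. Estimating the length that dips require gives $14/13$. To exceed $15/14$, we perturb the example of~\cite{HHS} and insert a path on which dips occur in both directions and at every scale. This path follows the crooked chains in Bing's construction of the pseudo-arc~\cite{Bing}.

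In directed networks we nest overlapping bypasses recursively. Recursive networks of this kind give a logarithmic gap for a single user in Stackelberg pricing (Roch, Marcotte and Savard~\cite{RMS}). With many players there are two further difficulties. First, players must be kept off each other's bypasses. For this we use the known unique-path graphs built from vectors in convex position~\cite{Hesse,HP}. Second, they must be unable to agree on a small common subnetwork, which they could afford. We prevent this by choosing the bypasses at random and weighting them with the kernel $1/j$ of the discrete Hilbert transform.

\subsection{Related Work}

Chen et al.~\cite{CRV} showed that single-sink networks have PoS $1$. For general directed networks they left a gap between $3/2$ and $O(\log n)$, and we know of no earlier improvement. The upper bound comes from the Shapley protocol (Anshelevich et al.~\cite{ADK}). For two players in undirected networks, the Shapley protocol has PoS exactly $4/3$~\cite{CCL}. The lower bound $15/14$ for separable protocols is from~\cite{HHS}.

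Harks, Hoefer, Huber and Surek~\cite{HHHS} proved that $n$-series-parallel graphs are efficient, and gave a generalized series-parallel graph with three players that is not. They also state a constant upper bound for undirected networks, which we do not use. Recently, Mamageishvili~\cite{Mam} obtained $O((\log\log n)^2)$ for the Shapley protocol in undirected networks. By Theorem~\ref{thm:dir}, no separable protocol achieves such a bound in directed ones.

\section{A Potential Characterization of Enforceability}

The next two lemmas reformulate the LP-characterization of~\cite[Theorem~1]{HHS} for arbitrary profiles.

\begin{lemma}\label{lem:pay}
Let $P$ be a PNE under a separable protocol in a directed or undirected network, and let $P_i$ visit $u$ no later than $v$. Then player $i$ pays at most $d(u,v)$ on the subpath from $u$ to $v$. Consequently, her total payment is at most
\[
\min\{d_i,\ d(s_i,v)+d(u,t_i)\}.
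\]
\end{lemma}
\begin{proof}
She can replace the subpath by a shortest path and erase cycles. Her shares on retained edges do not change, and she pays at most $c(e)$ on any other edge $e$. For the last bound, note that the subpaths from $s_i$ to $v$ and from $u$ to $t_i$ cover $P_i$.
\end{proof}

In an undirected network, a \emph{potential} is a function $\pi:V\to\mathbb R$ such that $\Delta\pi(e):=|\pi(u)-\pi(v)|\le c(e)$ for every edge $e=uv$. Potentials $\pi_1,\dots,\pi_n$ \emph{support} $s_i$-$t_i$ walks $W_1,\dots,W_n$ if $\pi_i$ is nondecreasing along $W_i$ for all $i$ and
\[
\sum_{i:\,e\in W_i}\Delta\pi_i(e)\ \ge\ c(e)\qquad\text{for every edge $e$ of the walks.}
\]

\begin{lemma}\label{lem:pot}
Every enforceable profile is supported by potentials. Conversely, if walks are supported by potentials, then erasing cycles from them gives an enforceable profile.
\end{lemma}
\begin{proof}
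If $P$ is a PNE, then $P_i$ is a shortest path for the prices $\xi_{i,e}(P)$ on $P_i$ and $c(e)$ elsewhere. Let $\pi_i$ be the distance from $s_i$ for these prices, and $0$ on other components. Then $\pi_i$ increases by $\xi_{i,e}(P)$ along each $e\in P_i$, so these potentials support $P$.

Conversely, $\pi_i$ is constant on closed subwalks of $W_i$. Hence the profile $P$ obtained by erasing cycles is still supported. Choose shares $0\le\xi_{i,e}\le\Delta\pi_i(e)$ that add up to $c(e)$ over the users of $e$ in $P$. As in~\cite{HHS}, apply these shares whenever $e$ has the same users as in $P$. Otherwise charge $c(e)$ to the first user who does not use $e$ in $P$, or to the first user if there is no such player. For any other path $P_i'$,
\[
\sum_{e\in P_i\setminus P_i'}\xi_{i,e}\le \pi_i(t_i)-\pi_i(s_i)-\sum_{e\in P_i\cap P_i'}\Delta\pi_i(e)\le\sum_{e\in P_i'\setminus P_i}\Delta\pi_i(e)\le c(P_i'\setminus P_i).
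\]
So $P$ is a PNE.
\end{proof}

We record two consequences. Any profile of shortest paths is enforceable, so $Z\le\sum_i d_i$. Also, the set of cost vectors for which a given profile is enforceable is closed, because the potentials can be chosen with values in $[0,c(E)]$.

\section{A Characterization of Efficient Graphs for $n$ Player Games}

A \emph{rooted minor} arises by deleting edges, deleting isolated non-terminals and contracting edges. A contracted vertex inherits the terminal labels of both ends, and loops are discarded. We use two results of Robertson and Seymour.
\begin{itemize}[itemsep=0em]
\item For a fixed number of labelled roots, every infinite sequence of rooted graphs has a member that is a rooted minor of a later one~\cite{RS23}; see also~\cite{PTW}.
\item Whether a fixed rooted graph is a rooted minor of an input graph can be decided in polynomial time~\cite{RS13}.
\end{itemize}

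\begin{proof}[Proof of Theorem~\ref{thm:char}]
We first show that taking a rooted minor does not increase the PoS. Isolated non-terminals are irrelevant, and we may assume that all pairs are connected in the minor.

Given costs on $G-e$, give $e$ a cost larger than their sum. This leaves $\OPT$ unchanged. An enforceable profile of $G$ either uses $e$, and then costs more than every profile of $G-e$, or is enforceable in $G-e$ by Lemma~\ref{lem:pot}. So $Z(G-e)\le Z(G)$.

Given costs on $G/e$, give $e$ and its parallel edges cost $0$. Again $\OPT$ is unchanged. Every potential on $G$ agrees on the ends of $e$. Hence an enforceable profile of $G$ projects to supported walks in $G/e$, and $Z(G/e)\le Z(G)$.

Let $\mathcal B(n,\rho)$ consist of the minor-minimal rooted graphs with PoS larger than $\rho$, up to isomorphism. By monotonicity, this set gives the stated characterization. The two quoted results show that it is finite and that the condition can be tested in polynomial time.

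Clearly, strong efficiency implies efficiency, which implies $\PoS(G)=1$. Now let $\PoS(G)=1$, and let $P$ be the profile of an optimal Steiner forest for $c$. Add $\varepsilon>0$ to the cost of every edge not used by $P$. Since paths in a forest are unique, $P$ becomes the only optimal profile, so it is enforceable for the new costs. By closedness, it is enforceable for $c$.
\end{proof}

For $n=2$ and $\rho=1$ the algorithm is explicit. Shrinking each nontrivial path of a Bad Configuration to a single edge leaves one of finitely many Bad Configurations. By~\cite[Theorem~2]{HHS} and monotonicity, $G$ contains a Bad Configuration if and only if it has one of these as a rooted minor. This answers the recognition question of~\cite{HHS}.

\section{An Upper Bound for the PoS for Two Player Games}\label{sec:upper}

In this section we prove the first half of Theorem~\ref{thm:two}. By closedness, we may assume that all costs are positive. Put $D:=d_1+d_2$, so that $Z\le D$, and assume $Z>\OPT$. The two paths of an optimal forest then share an edge, since otherwise $D\le\OPT$. So we may assume that $G$ is connected. The paths intersect in a subpath, and after swapping $s_2$ and $t_2$ if necessary, they traverse it in the same direction. It follows that $\OPT$ is the minimum over $a,b\in V$ of
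\[
\Phi(a,b):=d(s_1,a)+d(s_2,a)+d(a,b)+d(b,t_1)+d(b,t_2).
\]

Let $Q$ be a shortest $a$-$b$ path, of length $m$. We identify its vertices with their distances from $a$, and put
\begin{gather*}
l_i:=d(s_i,a),\qquad r_i:=d(b,t_i),\qquad \gamma_i:=d_i-l_i-r_i\le m,\\
\alpha_i(v):=d(s_i,v)-l_i,\qquad \beta_i(v):=d(v,t_i)-r_i .
\end{gather*}
The functions $\alpha_i,\beta_i$ are $1$-Lipschitz, and $D-\Phi(a,b)=\gamma_1+\gamma_2-m$.

\begin{definition}
For vertices $v\le w$ of $Q$, the \emph{depth} of $[v,w]$ for player $i$ is
\[
d_i-d(s_i,w)-d(v,t_i)=\gamma_i-\alpha_i(w)-\beta_i(v).
\]
A \emph{dip} of player $i$ is an interval of positive depth.
\end{definition}

By the triangle inequality, the depth is at most $w-v$.

\begin{lemma}\label{lem:dip}
If $\Phi(a,b)<Z$, then there are disjoint dips on $Q$, at most one for each player, whose depths add up to more than $D-\Phi(a,b)\ge Z-\Phi(a,b)$. If $(a,b)$ minimizes $\Phi$, one can take a deepest dip of each player who has one.
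\end{lemma}
\begin{proof}
After passing to a subpath, we may assume that $(a,b)$ minimizes $\Phi(v,w)$ over the vertices $v\le w$ of $Q$. Then
\[
\alpha_1(v)+\alpha_2(v)\ge v,\qquad \beta_1(v)+\beta_2(v)\ge m-v .
\]
Since $\alpha_i(v)\le v$ and $\beta_i(v)\le m-v$, all four functions are nonnegative. Define
\[
A_i(v):=\min_{w\ge v}\alpha_i(w),\qquad B_i(v):=\min_{w\le v}\beta_i(w).
\]
These functions are $1$-Lipschitz. The $A_i$ are nondecreasing with $A_i(0)=0$, and the $B_i$ are nonincreasing with $B_i(m)=0$. For $w\le w'$ we have $\alpha_1(w)+\alpha_2(w')\ge w'-(w'-w)=w$, and the same holds with the players exchanged. This and the symmetric estimate for the $\beta_i$ give
\begin{equation}\label{eq:AB}
A_1(v)+A_2(v)\ge v,\qquad B_1(v)+B_2(v)\ge m-v .
\end{equation}
Let $\delta_i$ be the largest depth of a dip of player $i$, or $0$ if she has none. Put $W_i:=\gamma_i-\delta_i\le m$. Then $A_i+B_i\ge W_i$ everywhere on $Q$.

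Suppose that $W_1+W_2\ge m$. Choose $X_i\in[0,W_i]$ with $X_1+X_2=m$, and put
\[
f_1(v):=\max\{v-A_2(v),\,X_1-B_1(v)\},\qquad f_2(v):=v-f_1(v).
\]
Both functions are nondecreasing and $1$-Lipschitz. From \eqref{eq:AB} and $A_i+B_i\ge X_i$ we get $f_i(0)=0$, $f_i(m)=X_i$ and
\[
X_i-B_i\le f_i\le A_i .
\]

Let player $i$ walk along a shortest path to $a$, then along $Q$, and then along a shortest path to $t_i$. On these three pieces, define $\pi_i$ by $d(s_i,\cdot)$, by $l_i+f_i$, and by $l_i+X_i+d(b,\cdot)$, respectively. The values are nondecreasing along the walk. Values at two positions differ by at most the distance between their vertices. Within one piece this is clear. Between two pieces it follows from the triangle inequality and
\[
l_i+f_i(v)\le d(s_i,v),\qquad X_i-f_i(v)+r_i\le d(v,t_i),\qquad l_i+X_i+r_i\le d_i .
\]
So $\pi_i$ is well defined on the vertices $u$ of the walk, and $z\mapsto\min_u(\pi_i(u)+d(u,z))$ extends it to a potential. The two potentials support the walks, because $f_1(v)+f_2(v)=v$. Lemma~\ref{lem:pot} gives $Z\le\Phi(a,b)$, a contradiction.

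Hence $W_1+W_2<m$, which means $\delta_1+\delta_2>D-\Phi(a,b)$. If deepest dips of the two players had a common vertex $v$, then $W_i\ge A_i(v)+B_i(v)$ for both $i$. By \eqref{eq:AB}, this would give $W_1+W_2\ge m$.
\end{proof}

From now on, let $(a,b)$ minimize $\Phi$, and put $g:=Z-\OPT$ and $\bar g:=D-\OPT\ge g>0$. With $\delta_i$ as in the last proof, we have $\delta_1+\delta_2>\bar g$. The following lemma is proved in Appendix~\ref{app:five} by applying Lemma~\ref{lem:dip} to subpaths of $Q$.

\begin{lemma}\label{lem:five}
The shared path has length $m>5g$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:two}]
Put $u_i:=d_i-m$, $p_i:=d(s_i,b)-m$ and $q_i:=d(a,t_i)-m$. Since $d(s_1,s_2)+d(t_1,t_2)\le\OPT-m$, we have
\[
\Phi(s_i,t_j)\le\OPT-m+d(s_i,t_j)\quad\text{for all }i,j,\qquad\text{and}\qquad \Phi(s_i,b)\le\OPT+p_i .
\]
In particular $p_i\ge0$, and symmetrically $q_i\ge0$. We need three estimates.

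\emph{(i) For all $i,j$ we have $d(s_i,t_j)\ge m+g$. In particular, $u_i\ge g$.}
A shortest path from $s_i$ has no dip of player $i$, because $d(s_i,w)\ge d(s_i,v)$ for $v\le w$. Likewise, a shortest path to $t_j$ has no dip of player $j$. For $i\ne j$, Lemma~\ref{lem:dip} therefore gives $Z\le\Phi(s_i,t_j)$. For $i=j$, let player $i$ take a shortest path, and let the other player take a shortest path in the network where those edges are free. The two distance functions support this profile, and it costs at most $d_i+\OPT-m$.

\emph{(ii) If $p_i<g$ and $j\ne i$, then $3p_i+u_j\ge3g+p_j$. The same holds for $q$ in place of $p$.}
By Lemma~\ref{lem:dip}, a shortest $s_i$-$b$ path has a dip of depth $\delta>g-p_i$. It must be a dip $[v,w]$ of player $j$. As $d(v,w)\ge\delta$,
\[
d(s_j,b)+d(s_i,t_j)\le d(s_j,w)+d(w,b)+d(s_i,v)+d(v,t_j)\le d_j+d(s_i,b)-2\delta .
\]
With (i), this gives $p_j+g\le u_j+p_i-2(g-p_i)$.

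\emph{(iii) If $\delta_i>0$, then $u_i\ge2\delta_i+p_i+q_i$.}
For a deepest dip $[v,w]$ on $Q$,
\[
d(s_i,b)+d(a,t_i)\le d(s_i,w)+(m-w)+v+d(v,t_i)\le d_i+m-2\delta_i .
\]

We claim that $U:=u_1+u_2\ge\bar g+3g$. Suppose first that only player $i$ has a dip on $Q$, so that $\delta_i>\bar g$. By (ii), both $p_i$ and $q_i$ are at least $g-u_j/3$. Then (iii) gives $U\ge2\bar g+2g+u_j/3\ge\bar g+3g$.

Suppose now that both players have a dip. If $p_1,p_2<g$, adding the two inequalities (ii) gives $p_1+p_2\ge3g-U/2$. So in any case $p_1+p_2\ge\min\{g,\,3g-U/2\}$, and the same holds for $q_1+q_2$. By (iii),
\[
U\ge2\bar g+2\min\{g,\,3g-U/2\}.
\]
Either value of the minimum gives the claim.

Finally, Lemma~\ref{lem:five} yields $\OPT=D-\bar g=2m+U-\bar g>13g$. Thus $Z/\OPT<14/13$.
\end{proof}

\section{A Lower Bound for the PoS for Two Player Games}

We now prove the second half of Theorem~\ref{thm:two}. Let $\eta:=1/60$. The construction needs a crooked sequence, whose existence is proved in Appendix~\ref{app:crooked}.

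\begin{lemma}\label{lem:crooked}
There are $h_0,\dots,h_k\in[0,3]$ with $h_0=0$, $h_k=3$ and $|h_{j+1}-h_j|=\eta$ that have the following property. When moving from any index $j$ to any index $j'$, forwards or backwards, one meets indices $p$ and then $p'$, possibly equal, with
\[
h_p-h_{p'}\ge h_{j'}-h_j-2\eta .
\]
\end{lemma}

Put $M:=k\ge180$. The network has the vertices $s_1,s_2,t_1,t_2,a,v,w,x,y,b$ and $z_0,\dots,z_k$. Its \emph{short} edges form the path $z_0\cdots z_k$, with cost $\eta$ per edge, and a $4$-cycle with
\[
c(xy)=1,\qquad c(yb)=2,\qquad c(bt_2)=3,\qquad c(xt_2)=4 .
\]
Its \emph{long} edges are the following, where $j$ ranges over $0,\dots,k$.
\begin{center}
\begin{tabular}{ll@{\qquad}ll@{\qquad}ll}\toprule
edge&cost&edge&cost&edge&cost\\\midrule
$s_1a$, $s_2a$&$3M$&$bt_1$&$3M+4$&$s_2z_0$&$4M$\\
$av$&$2M$&$s_1w$&$4M$&$z_ky$&$2M+2-k\eta$\\
$vw$&$M$&$vt_1$&$4M+7$&$s_1z_j$&$6M+h_j$\\
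$wx$&$2M+3+\eta$&$s_2t_2$&$6M+7-3\eta$&$z_jt_1$&$3M+7-h_j$\\\bottomrule
\end{tabular}
\end{center}
The paths $s_1avwxybt_1$ and $s_2avwxybt_2$ show that $\OPT\le14M+13+\eta$. We prove that
\begin{equation}\label{eq:Z}
Z\ge15M+14-3\eta .
\end{equation}
This suffices, because $14(15M+14-3\eta)-15(14M+13+\eta)=1-57\eta>0$.

Suppose that $P$ is enforceable and violates \eqref{eq:Z}. By Lemma~\ref{lem:pay}, Player~1 pays at most $9M+7$ and Player~2 at most $6M+7-3\eta$.

\paragraph{The long edges of $P$.}
Call the coefficient of $M$ the \emph{weight} of a long edge. Total weight $16$ or more costs at least $16M-k\eta>15M+14$. So the long edges of $P$ have weight at most $15$.

Contract the path $z_0\cdots z_k$ to a vertex $z$ and the $4$-cycle to a vertex $T$. The next table lists all $s_2$-$T$ paths of weight at most $15$ in the resulting graph. For each, it lists all minimal additions that connect $s_1$ to $t_1$ within total weight $15$. Parallel edges are not distinguished.
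\begin{center}
\begin{tabular}{lcl}\toprule
$s_2$-$T$ path&weight&additions\\\midrule
$s_2T$&6&$s_1avt_1$; \ $s_1wvt_1$; \ $s_1zt_1$; \ $s_1as_2+Tt_1$; \ $s_1wTt_1$\\
$s_2zT$&6&$s_1avt_1$; \ $s_1wvt_1$; \ $\{s_1as_2,\,s_1z,\,s_1wT\}+\{zt_1,\,Tt_1\}$\\
$s_2avwT$&8&$s_1a+Tt_1$; \ $s_1w+Tt_1$; \ $s_1a+vt_1$\\
$s_2zt_1T$&10&none\\
$s_2as_1wT$&12&$Tt_1$\\
$s_2avt_1T$&12&$s_1a$\\
$s_2as_1zT$, $s_2avt_1zT$, $s_2zt_1vwT$&14&none\\\bottomrule
\end{tabular}
\end{center}
Here $\{\cdots\}+\{\cdots\}$ means one choice from each set. All listed forests have weight $15$, except for $s_2avwT+s_1a+Tt_1$. That one has weight $14$ and already contains the only edge of weight $1$. Hence the long edges of $P$ form exactly one of the listed forests, and each player follows her unique path in it. We distinguish four cases.

\paragraph{Case 1: both players use $wx$.}
The forest is $s_2avwT+s_1a+Tt_1$, $s_2avwT+s_1w+Tt_1$ or $s_2as_1wT+Tt_1$. If its weight is $\omega$, its edges cost $\omega M+7+\eta$. Player~1 pays at most $(\omega-6)M+7$. Indeed, for $\omega=14$ she visits $v$ before $w$, and $d(s_1,w)+d(v,t_1)\le8M+7$.

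The short edges connect $x$, $b$ and $t_2$. If $xt_2$ is used, they cost at least $7$. Then $c(P)\ge\omega M+14+\eta$, while the players pay at most $\omega M+14-3\eta$. If $xt_2$ is not used, then $c(P)=\omega M+13+\eta$ and $P_2$ visits $x$ before $y$. So Player~2 pays at most $d(s_2,y)+d(x,t_2)\le6M+6$, and the players pay at most $\omega M+13$. Both alternatives contradict budget-balance.

\paragraph{Case 2: the forest is $s_2avwT+s_1a+vt_1$ or $s_2avt_1T+s_1a$.}
In the first forest the long edges cost $15M+10+\eta$, and Player~2 needs short edges of cost at least $4$. In the second, these numbers are $15M+11$ and $3$. So $c(P)\ge15M+14$, a contradiction.

\paragraph{Case 3: $P_2$ is the edge $s_2t_2$.}
Each of the five additions costs at least $9M+7$ together with its short edges. For $s_1zt_1$ this follows from $|h_j-h_{j'}|\le|j-j'|\eta$. For the last two additions, Player~1 needs short edges of cost at least $3$ to reach $b$. So $c(P)\ge15M+14-3\eta$, a contradiction.

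\paragraph{Case 4: $P_2$ follows $s_2zT$.}
Then $P_2$ contains all of $z_0\cdots z_k$ and costs $6M+7$. If $P_1$ is $s_1avt_1$ or $s_1wvt_1$, it adds $9M+7$. If it starts with $s_1wx$, it adds at least $(6M+3+\eta)+(3M+4)$. In these cases $c(P)\ge15M+14$, a contradiction.

Otherwise, $P_1$ enters the path $z_0\cdots z_k$ at some $z_j$ and follows it to some $z_{j'}$. Before $z_j$, she uses edges outside $P_2$ of cost $6M+h_j$, where $j=0$ if she arrives through $s_2$. Her last edge costs $3M+7-h_{j'}$, where $j'=k$ if this edge is $bt_1$. Thus
\[
c(P)\ge15M+14-(h_{j'}-h_j).
\]
Take $p,p'$ from Lemma~\ref{lem:crooked}. By Lemma~\ref{lem:pay}, Player~1 pays at most
\[
d(s_1,z_{p'})+d(z_p,t_1)\le9M+7-(h_{j'}-h_j)+2\eta .
\]
Together the players pay at most $c(P)-\eta$, which contradicts budget-balance.

This proves \eqref{eq:Z} and completes the proof of Theorem~\ref{thm:two}.\qed

\section{A Lower Bound for the PoS in Directed Networks}

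We construct a network in which the optimum costs $O(1)$ per player, and no player ever pays more than $2$ for shared arcs. An enforceable profile can then contain only a small fraction of the shared arcs. We show that this forces the players to spend $\Omega((\log n)^{2/3})$ on average for private arcs.

\subsection{Types and Values}

Let $K$ be an integer with $H:=\sum_{j=1}^K1/j\ge3$, and put
\[
L:=\lfloor H^2\rfloor,\qquad q:=2K(L+1),\qquad N:=q^L .
\]
We consider words $u$ of length at most $L$ over the alphabet $\{1,\dots,q\}$, and write $(u,x)$ for $u$ followed by the letter $x$. Words of length $L$ are \emph{leaves}. We identify them with $0,\dots,N-1$ in lexicographic order.

A \emph{type} assigns a \emph{center} $z_u\in\{K+1,\dots,q-K\}$ to every word $u$ that is not a leaf. Given a type and a set $X$ of leaves, define \emph{values} $Y_u\in[0,1]$ as follows. For a leaf, $Y_u=1$ if $u\in X$ and $Y_u=0$ otherwise. For any other word,
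\[
Y_u:=\max\Bigl\{\sum_{j=1}^K\frac{Y_{(u,z_u-j)}}{jH},\ \sum_{j=1}^K\frac{Y_{(u,z_u+j)}}{jH}\Bigr\}.
\]
Let $Y(X)$ be the value of the empty word. The two averages in the maximum are typically so close that $L$ nested maxima gain only a constant factor. The next lemma makes this precise and is proved in Appendix~\ref{app:value}.

\begin{lemma}\label{lem:value}
There is an absolute constant $C$ such that, for every $X$ and a uniformly random type, $\Ex\,Y(X)\le C\sqrt{|X|/N}$.
\end{lemma}

\subsection{The Network}

Put $k:=32N$, $B:=Nk^2$ and $\kappa:=1024C^2$. The players are the pairs $(r,p)$ with $r\in\{1,\dots,k\}$ and $p\in\{1,\dots,B\}^2$. So $n=kB^2$.

There are pairwise vertex-disjoint \emph{shared arcs} $e(x,y)$ of cost $\kappa$, one for each leaf $x$ and each $y\in\{1,\dots,2B\}^2$. Their number is $4B^2N=n/8$. The \emph{line} of player $(r,p)$ consists of the $N$ arcs
\[
e\bigl(x,\ p+x\cdot(r,r^2)\bigr),\qquad x=0,\dots,N-1 .
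\]
Distinct players with the same $r$ have disjoint lines. Hence every shared arc lies on at most $k$ lines.

Each player has a type, to be fixed below, and her own private vertices and arcs. These form nested gadgets $\mathcal N_u$, each with an entry $a_u$, an exit $b_u$ and a weight $w_u$. The outermost gadget belongs to the empty word and has weight $1$. Its entry and exit are the player's terminals.
\begin{itemize}[itemsep=0em]
\item If $u$ is a leaf, $\mathcal N_u$ has an arc $a_u\to b_u$ of cost $w_u$. It also has arcs of cost $0$ from $a_u$ to the tail of the $u$-th arc of her line, and from the head of that arc to $b_u$.
\item Otherwise, $\mathcal N_u$ contains the gadgets of the words $(u,z_u\pm j)$ for $j=1,\dots,K$, with weights $w_u/(jH)$. Arcs of cost $0$ join them in series, through two new vertices $m_u,m_u'$:
\[
a_u\to\mathcal N_{(u,z_u-K)}\to\dots\to\mathcal N_{(u,z_u-1)}\to m_u\to m_u'\to\mathcal N_{(u,z_u+1)}\to\dots\to\mathcal N_{(u,z_u+K)}\to b_u .
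\]
In addition, there are two \emph{bypasses} $a_u\to m_u'$ and $m_u\to b_u$, each of cost $w_u$.
\end{itemize}
The $K$ gadgets on either side of $m_u,m_u'$ form a \emph{half} of $\mathcal N_u$, and their weights add up to $w_u$. A path can bypass either half, but not both.

Private arcs lead from a shared arc only to shared arcs with larger $x$, so the network is acyclic. Every player has a path whose private arcs all cost $0$. Hence $\OPT\le\kappa n/8$.

\begin{lemma}\label{lem:private}
Every path between the terminals of a player uses only her private vertices and shared arcs of her line.
\end{lemma}
\begin{proof}
The shared arcs cut the path into stretches, each consisting of private vertices of a single player. The first and the last stretch belong to the given player $(r,p)$. An intermediate stretch of a player $(r',p')$ leads from $e(x,y)$ to $e(x',y+(x'-x)(r',r'^2))$ with $x'>x$. The first and the last shared arc lie on the line of $(r,p)$. So if there are intermediate stretches, $(r,r^2)$ is a convex combination, with positive coefficients, of their vectors $(r',r'^2)$. By strict convexity of the parabola, all $r'$ equal $r$. Since lines with the same $r$ are disjoint, all stretches belong to $(r,p)$.
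\end{proof}

For a set $T$ of shared arcs, let $X_i(T)$ be the set of leaves $x$ such that the $x$-th arc of the line of player $i$ lies in $T$. Let $Y_i(T)$ be the value of $X_i(T)$ for her type.

\begin{lemma}\label{lem:gadget}
Let $P$ be a PNE under a separable protocol, and let $T$ be its set of shared arcs. Then player $i$ pays at most $2$ on shared arcs, and her private arcs cost at least $(L+1)(1-Y_i(T))$.
\end{lemma}
\begin{proof}
Let $P_i$ traverse $\mathcal N_u$, where $u$ has length $L-\ell$, and let $Y_u$ refer to $X_i(T)$. We show by induction on $\ell$ that, between $a_u$ and $b_u$, she pays at most $2w_u$ on shared arcs and uses private arcs of cost at least $(\ell+1)w_u(1-Y_u)$.

For a leaf, Lemma~\ref{lem:pay} bounds her payment by $w_u$. If $Y_u=0$, she must use the arc $a_u\to b_u$.

Let $\ell\ge1$. By induction, a traversed half accounts for a payment of at most $2w_u$ on shared arcs, and for private cost at least $\ell w_u(1-Y_u)$. If she traverses only one half, she also uses a bypass of cost $w_u$, and both claims follow. If she traverses both, her private cost is at least $2\ell w_u(1-Y_u)$, and $2\ell\ge\ell+1$. In this case she visits $a_u,m_u,m_u',b_u$. Lemma~\ref{lem:pay}, applied to the two bypasses, bounds her payment on each half by $w_u$.
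\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Choose the types independently and uniformly at random. Fix a set $T$ of shared arcs with $\kappa|T|\le2n$. Then
\[
\frac1n\sum_i\frac{|X_i(T)|}{N}\le\frac{k|T|}{nN}\le\frac{64}{\kappa}=\frac1{16C^2}.
\]
By Lemma~\ref{lem:value} and concavity, $\frac1n\sum_i\Ex\,Y_i(T)\le1/4$. The $Y_i(T)$ are independent and lie in $[0,1]$. By Hoeffding's inequality, $\frac1n\sum_iY_i(T)>1/2$ has probability at most $e^{-n/8}$. There are at most $2^{n/8}$ sets $T$. So we can fix the types such that $\frac1n\sum_iY_i(T)\le1/2$ whenever $\kappa|T|\le2n$.

Let $P$ be enforceable, with set $T$ of shared arcs. By Lemma~\ref{lem:gadget} and budget-balance, $\kappa|T|\le2n$. By the same lemma, the private arcs of $P$ cost at least $(L+1)n/2$. Hence
\[
Z/\OPT\ge4(L+1)/\kappa\ge 4H^2/\kappa .
\]
Finally, $n=2^{25}N^7$ and $\log q=O(H)$, so $\log n=O(L\log q)=O(H^3)$.

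For an arbitrary large number of players, take the largest $K$ that fits and add players with $s_i=t_i$. Since replacing $K$ by $K+1$ changes $H$ by less than $1$, the bound $\log n=O(H^3)$ still holds.
\end{proof}

\section{Summary and Open Problems}

We showed that efficiency, and more generally any bound on the PoS, is characterized by finitely many forbidden rooted minors for each number of players. We confined the worst two-player PoS to $(15/14,14/13]$, and we showed that the PoS of directed networks is unbounded. The following questions remain open.
\begin{itemize}[itemsep=0em]
\item Is the PoS of undirected networks always below $2$, as conjectured in~\cite{HHS}?
\item What is the order of the worst directed PoS, between $(\log n)^{2/3}$ and $\log n$?
\item What is the exact two-player value? Our example exceeds $15/14$ by only $\Theta(1/k)$, where $k$ is the very large length of the crooked sequence.
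\item How large are the members of $\mathcal B(n,1)$ for $n\ge3$?
\end{itemize}

\appendix
\section*{Appendix}
\section{Remaining Proofs}

\subsection{Proof of Lemma~\ref{lem:five}}\label{app:five}

We use the notation of Section~\ref{sec:upper}, and put
\[
x_i(v):=v-\alpha_i(v),\qquad y_i(v):=m-v-\beta_i(v),\qquad\sigma_i:=m-\gamma_i .
\]
Then $x_i$ is nondecreasing with $x_i(0)=0$, and $y_i$ is nonincreasing with $y_i(m)=0$. Moreover, $x_i+y_i\le\sigma_i$ and $\sigma_1+\sigma_2=m-\bar g$. A dip $[v,w]$ of player $i$ with depth $\delta$ satisfies
\begin{equation}\label{eq:depth}
x_i(w)+y_i(v)=\sigma_i+\delta+(w-v).
\end{equation}
Combining this with $x_i+y_i\le\sigma_i$, we obtain:
\begin{equation}\label{eq:rise}
\text{across the dip, $x_i$ rises and $y_i$ falls by at least }\delta+(w-v)\ge2\delta .
\end{equation}
For $v\le w$ on $Q$, let
\[
\Gamma(v,w):=Z-\Phi(v,w)=g-v-(m-w)+x_1(v)+x_2(v)+y_1(w)+y_2(w).
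\]
Let $I_i=[v_i,w_i]$ be a deepest dip of player $i$, if she has one. For $j\ne i$, equation \eqref{eq:depth} gives
\begin{equation}\label{eq:id}
\Gamma(0,v_i)+\Gamma(w_i,m)=2g-m+\sigma_i+\delta_i+K_j,\qquad\text{where }K_j:=x_j(w_i)+y_j(v_i).
\end{equation}

By symmetry, assume that $I_1$ exists, and that $w_1<v_2$ if $I_2$ exists. Lemma~\ref{lem:dip} yields
\[
\Gamma(0,v_1)\le\lambda_1+\lambda_2,\qquad\Gamma(w_1,m)\le\rho_1+\rho_2 .
\]
Here $\lambda_i$ is the depth of a dip of player $i$ inside $[0,v_1]$, and $\rho_i$ is the depth of a dip $J_i$ of player $i$ inside $[w_1,m]$. Absent dips count as depth $0$, and $J_1,J_2$ are disjoint. By \eqref{eq:id},
\begin{equation}\label{eq:m1}
m\ge2g+\sigma_1+\delta_1+K_2-(\lambda_1+\lambda_2+\rho_1+\rho_2).
\end{equation}

\paragraph{Case 1: Player 2 has no dip.}
Then $\lambda_2=\rho_2=0$, and \eqref{eq:rise} gives $\sigma_1\ge2(\lambda_1+\delta_1+\rho_1)$. By \eqref{eq:m1}, $m\ge2g+3\delta_1>5g$.

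\medskip
Now suppose that $I_2$ exists. Reversing $Q$ and all terminal pairs, and exchanging the players, preserves our assumptions. So we also have
\[
\Gamma(w_2,m)\le\lambda_1'+\lambda_2',\qquad\Gamma(0,v_2)\le\rho_1'+\rho_2',
\]
where $\lambda_i'$ belongs to a dip inside $[w_2,m]$, and $\rho_i'$ to a dip $J_i'$ inside $[0,v_2]$.

\paragraph{Case 2: $J_1\supseteq I_2$ or $J_2'\supseteq I_1$.}
By the symmetry, assume the former. Then $J_1$ has length at least $\delta_2$, so \eqref{eq:rise} gives
\[
\sigma_1\ge2\lambda_1+2\delta_1+\rho_1+\delta_2 .
\]
Since $J_2$ is disjoint from $J_1$, it is disjoint from $I_2$. Hence $y_2(v_1)\ge2\delta_2+2\rho_2$. Also $x_2(w_1)\ge2\lambda_2$. By \eqref{eq:m1}, $m\ge2g+3\delta_1+3\delta_2>5g$.

\paragraph{Case 3: neither inclusion holds.}
If $J_1$ is absent or ends before $w_2$, then
\[
x_1(w_2)\ge2(\lambda_1+\delta_1+\rho_1),\qquad y_1(v_2)\ge2\lambda_1' .
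\]
Otherwise $J_1$ starts after $v_2$, and
\[
x_1(w_2)\ge2(\lambda_1+\delta_1),\qquad y_1(v_2)\ge2\max\{\rho_1,\lambda_1'\}.
\]
Since $\rho_1'\le\delta_1$, both alternatives give
\[
K_i\ge\delta_i+\lambda_i+\rho_i+\lambda_i'+\rho_i'
\]
for $i=1$. By the symmetry, this also holds for $i=2$. Adding \eqref{eq:id} for $i=1,2$ now yields
\[
4g-2m+(m-\bar g)+\delta_1+\delta_2+K_1+K_2\le K_1+K_2-\delta_1-\delta_2 .
\]
So $m\ge4g+2(\delta_1+\delta_2)-\bar g>5g$.\qed

\subsection{Proof of Lemma~\ref{lem:crooked}}\label{app:crooked}

For integers $p<q$, we define a sequence $S(p,q)$ from $p$ to $q$ with steps $\pm1$, and let $S(q,p)$ be its reversal. If $q-p\le2$, the sequence is monotone. Otherwise it is the concatenation of
\[
S(p,q-1),\qquad S(q-1,p+1),\qquad S(p+1,q),
\]
where consecutive pieces share an end term, called a \emph{junction}. By induction, all interior terms of $S(p,q)$ lie strictly between $p$ and $q$.

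Consider a stretch of consecutive terms, read in either direction, that starts with value $r$ and ends with value $r'$. We claim that it contains two terms, in this order and possibly the same, such that the first exceeds the second by at least $r'-r-2$. This is trivial if $r'-r\le2$.

Otherwise, shorten the stretch so that its end values are still $r$ and $r'$ and all its interior terms lie strictly between them. If it lies within one of the three pieces, apply induction on $q-p$. If not, one of the junctions is interior to it. If the junction with value $q-1$ is interior, then $r'=q$. So the stretch ends at the last term of $S(p,q)$, and the junction with value $p+1$ is interior as well. This forces $r=p$. The argument starting from the other junction is symmetric. Thus the stretch is all of $S(p,q)$, read forwards, and the two junctions prove the claim.

The sequence $\eta\cdot S(0,180)$ has the required properties.\qed

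\subsection{Proof of Lemma~\ref{lem:value}}\label{app:value}

We first recall that
\begin{equation}\label{eq:sin}
\Bigl|\sum_{j=1}^K\frac{\sin j\theta}{j}\Bigr|\le5\qquad\text{for all }\theta .
\end{equation}
It suffices to consider $0<\theta\le\pi$. The terms with $j\le1/\theta$ contribute at most $1$. Sums of consecutive values $\sin j\theta$ are bounded in absolute value by $1/\sin(\theta/2)\le\pi/\theta$. So by Abel summation, the remaining terms contribute at most $\pi$.

Put $\nu(u):=(\Ex Y_u)^2+\frac14\Var Y_u$. We show that every word $u$ that is not a leaf satisfies
\begin{equation}\label{eq:rec}
\nu(u)\le\Bigl(1+\frac1L\Bigr)^2\Bigl(1+\frac{200}L\Bigr)\cdot\frac1q\sum_{x=1}^q\nu\bigl((u,x)\bigr).
\end{equation}
For a leaf, $\nu$ is the indicator of $X$. So applying \eqref{eq:rec} on all $L$ levels gives $(\Ex\,Y(X))^2\le e^{202}|X|/N$, which is the lemma.

Write $F_x:=Y_{(u,x)}$. These variables are independent of each other and of $z_u$. Define
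\[
\mu:=\frac1q\sum_x\Ex F_x,\qquad\beta:=\frac1q\sum_x(\Ex F_x-\mu)^2,\qquad\tau:=\frac1q\sum_x\Var F_x .
\]
The average on the right of \eqref{eq:rec} equals $\mu^2+\beta+\tau/4$.

Let $z$ be uniform on $\mathbb Z_q$ and independent of the $F_x$. Reading indices modulo $q$, put
\[
S_\pm:=\sum_{j=1}^K\frac{F_{z\pm j}}{jH},\qquad\widetilde Y:=\max\{S_+,S_-\}=\frac{S_++S_-}2+\frac{|S_+-S_-|}2 .
\]
As a function of $z$, the quantity $(S_+-S_-)/2$ arises from $F$ by a convolution on $\mathbb Z_q$. This convolution annihilates constants, and by \eqref{eq:sin} its Fourier multipliers have modulus at most $5/H$. By Parseval's identity,
\[
\Ex\Bigl(\frac{S_+-S_-}2\Bigr)^2\le\frac{25}{H^2}\cdot\frac1q\sum_x\Ex(F_x-\mu)^2=\frac{25}{H^2}(\beta+\tau).
\]
Since $\Ex S_\pm=\mu$, we get $\Ex\widetilde Y\le\mu+\frac5H\sqrt{\beta+\tau}$. By the Cauchy--Schwarz inequality,
\[
(\Ex\widetilde Y)^2\le\Bigl(1+\frac{200}{H^2}\Bigr)\Bigl(\mu^2+\frac{\beta+\tau}8\Bigr).
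\]
Next, condition on $z$ and use Jensen's inequality for the mean and independence for the variance. As $H\ge3$, this gives
\[
\Ex(S_\pm-\mu)^2\le\beta+\tau\sum_{j=1}^K\frac1{(jH)^2}\le\beta+\frac\tau4 .
\]
Hence $\Ex(\widetilde Y-\mu)^2\le2\beta+\tau/2$. With $H^2\ge L$, we obtain
\[
(\Ex\widetilde Y)^2+\frac14\Ex(\widetilde Y-\mu)^2\le\Bigl(1+\frac{200}L\Bigr)\Bigl(\mu^2+\beta+\frac\tau4\Bigr).
\]

Finally, $Y_u$ is distributed as $\widetilde Y\ge0$ conditioned on $K<z\le q-K$. This event has probability $L/(L+1)$. Therefore
\[
\Ex Y_u\le\Bigl(1+\frac1L\Bigr)\Ex\widetilde Y,\qquad\Var Y_u\le\Ex(Y_u-\mu)^2\le\Bigl(1+\frac1L\Bigr)\Ex(\widetilde Y-\mu)^2,
\]
and \eqref{eq:rec} follows.\qed

\end{document}
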